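\documentclass{lmcs}
\usepackage{amsmath,amssymb}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\EQ}{\mathsf{EQ}}
\newcommand{\NEQ}{\mathsf{NEQ}}
\newcommand{\LEQ}{\mathsf{LEQ}}
\newcommand{\GEQ}{\mathsf{GEQ}}
\newcommand{\up}{\mathcal{L}(\mathrm{WSTS})}
\newcommand{\down}{\mathcal{L}(\mathrm{DWSTS})}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\FOtwo}{\mathrm{FO}^2}
\newcommand{\alp}{\operatorname{alph}}
\newcommand{\acc}{\operatorname{acc}}

\title{Separability Beyond WSTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when disjoint languages are guaranteed to be regularly separable. The guarantee is known for the languages of well-structured transition systems (WSTS). Say that a language $L$ contains a relation $\bowtie$ on $\nat$ if there are words with $u_iv_j\in L$ exactly when $i\bowtie j$. Our first result is that two disjoint languages, of words or of trees, are regularly separable unless one of them contains $=$, or one contains $\leq$ and the other $\geq$. Our second result is that the WSTS languages are exactly the word languages containing neither $=$ nor $\leq$. Together, they give the complete list of pairs of language classes, closed under rectangular reductions, for which disjointness implies separability. The list has a new entry, which separates well-behaved transition systems from supports of weighted automata. Our third result is that separability of VASS coverability languages by first-order logic, and by its two-variable fragment, is decidable.
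\end{abstract}

\maketitle

\section{Introduction}

We study the situations in which a finite automaton can certify that two languages are disjoint. Two languages are \emph{regularly separable} if some regular language includes the first and misses the second. Czerwi\'nski, Keskin, Lasota, Meyer, Muskalla, Narayan Kumar, and Saivasan~\cite{Source}, combining \cite{CLM18,KM23}, proved that this is the case for any two disjoint languages of upward-compatible well-structured transition systems (WSTS)~\cite{ACJT96,FS01}, and likewise for downward-compatible ones (DWSTS). The framework includes lossy channel systems and vector addition systems with states (VASS) under coverability acceptance.

Their article ends with several questions. When is separability guaranteed? Does the theorem hold for well-behaved transition systems (WBTS)~\cite{BFM17}, whose order merely has no infinite antichain? Are there versions for topological spaces, weighted automata, and trees? Can one decide whether VASS languages have a separator in a subregular class? We address each of them.

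\paragraph*{Regular Separability}
Our separability theorem makes no reference to a machine model. Consider the matrix of a language $L$, which records for each prefix $u$ and each suffix $v$ whether $uv\in L$. If $L$ is not regular, the matrix has one of four infinite submatrices, given by the relations $=$, $\neq$, $\leq$, $\geq$ on $\nat$. We call them the patterns $\EQ$, $\NEQ$, $\LEQ$, $\GEQ$. The first main result is the following.
\begin{center}
Disjoint languages of words or trees are regularly separable, unless\\
one contains $\EQ$, or one contains $\LEQ$ and the other $\GEQ$.
\end{center}
WSTS languages avoid $\EQ$ and $\LEQ$, and DWSTS languages avoid $\EQ$ and $\GEQ$. So both theorems of~\cite{Source} follow, and they extend to trees. The result also covers new pairs of word languages. If one language avoids $\EQ$, $\LEQ$, and $\GEQ$, the other only has to avoid $\EQ$. The former condition holds for the support of every weighted automaton over a commutative semiring, the latter for every WBTS language.

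The proof has two steps. We associate with the two languages a relation between suffixes, and build a separator whenever this relation has finitely many distinct rows. We then use Ramsey's theorem to turn infinitely many rows into forbidden patterns. Neither determinization nor ideals are needed.

\paragraph*{Characterization and Optimality}
The second main result shows that the patterns capture well-structuredness.
\begin{center}
A word language is accepted by a WSTS if and only if it avoids $\EQ$ and $\LEQ$.
\end{center}
Thus the pumping lemma for WSTS~\cite{GRB07} is a characterization. It follows that transition systems over Noetherian spaces~\cite{GL07} accept exactly the WSTS languages.

The characterization lets us prove that our separability theorem is optimal. Consider classes of languages in which membership depends only on the matrix, in the sense of closure under rectangular reductions. We list all pairs of such classes for which disjointness implies separability. In particular, a single class has this property if and only if it consists of WSTS languages or consists of DWSTS languages. For two WBTS the property fails.

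\paragraph*{Subregular Separability}
Finally, we ask for simpler separators. For VASS coverability languages, we show that separability is decidable for every Boolean algebra of regular languages that contains the finite languages, is closed under quotients and concatenation, and has decidable separability on regular inputs. This includes first-order logic. A second argument handles two-variable logic. These are two of the four classes for which~\cite{Source} poses the problem. The results do not extend to all effective WSTS.

\paragraph*{Related Work}
The closest work is~\cite{Source}. We owe to it the idea of obtaining a separator from a finitely described invariant, the use of converging subsequences, and the idea, going back to Rado's order~\cite{Rado54}, of a WSTS that guesses only its initial state. The unavoidability of the four patterns is an infinite form of a well-known fact~\cite{DOOV96}. Finite versions of the patterns are studied as matchings, co-matchings, and ladders, see for instance~\cite{FPST19}.

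Restivo and Reutenauer~\cite{RR84} proved that if a language and its complement are both supports of rational series over a field, then they are regular, see also~\cite{BR11}. To our knowledge, the extension to disjoint supports had not been established.

For VASS coverability languages, the size of regular separators is determined in~\cite{KZ23}. For reachability languages, regular separability is decidable~\cite{KM24}. Orlikowski and Zetzsche~\cite{OZ26} recently showed that it coincides with disjointness for alphabetically bidirected VASS. Those languages can contain $\EQ$, so their result and ours are incomparable. On infinite words, disjointness does not suffice even for VASS~\cite{BMZ23}.

Separability of VASS languages by piecewise testable languages~\cite{CMR17} and by commutative regular languages~\cite{CCLP17} is known to be decidable. For first-order logic, the regular case is due to Henckell~\cite{Hen88}, see also~\cite{PZ16}. We use it as a black box, together with the acceleration of Karp and Miller~\cite{KM69}.

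\subsection*{Outline}
Section~\ref{sec:prelim} introduces the patterns. Section~\ref{sec:sep} proves the separability theorem, Section~\ref{sec:char} the characterization, and Section~\ref{sec:opt} optimality. Subregular separators are the topic of Section~\ref{sec:sub}.

\section{Languages, Patterns, and Transition Systems}\label{sec:prelim}

\paragraph*{Words and Trees}
We work with finite trees over a finite ranked alphabet. A \emph{context} is a tree with one hole. We write $tc$ for the result of placing the tree $t$ in the hole of the context $c$, and $\square$ for the context that consists of the hole alone. A \emph{language} is a set of trees. It is \emph{regular} if a finite, possibly non-deterministic, bottom-up tree automaton accepts it. Words are the trees built from unary letters and one leaf symbol, read from the leaf to the root. In this case $t$ is a prefix, $c$ is a suffix, and $tc$ is their concatenation.

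\paragraph*{Patterns}
The \emph{rows} of a relation $H\subseteq X\times Y$ are the sets $\{y\mid (x,y)\in H\}$ with $x\in X$. The relation has \emph{finite rank} if there are only finitely many distinct rows. The \emph{matrix} of a language $L$ is the relation $\{(t,c)\mid tc\in L\}$. By the Myhill--Nerode theorem, it has finite rank if and only if $L$ is regular.

The \emph{patterns} $\EQ$, $\NEQ$, $\LEQ$, $\GEQ$ are the relations $=$, $\neq$, $\leq$, $\geq$ on $\nat$. A relation $H$ \emph{contains} the pattern $\bowtie$ if there are $x_0,x_1,\ldots$ and $y_0,y_1,\ldots$ with
\[
(x_i,y_j)\in H\quad\text{iff}\quad i\bowtie j\qquad\text{for all }i,j\in\nat\ .
\]
Otherwise it \emph{avoids} the pattern. A language contains the patterns of its matrix.

\begin{lem}\label{lem:patterns}
Let $H\subseteq X\times Y$ have infinite rank, with $Y$ countable. Then there are sequences $(x_i)$ and $(y_i)$ such that one of the following holds.
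\begin{itemize}
\item[(A)] $(x_i,y_i)\in H$ for all $i$, and $(x_j,y_i)\notin H$ for all $i<j$.
\item[(B)] $(x_i,y_i)\notin H$ for all $i$, and $(x_j,y_i)\in H$ for all $i<j$.
\end{itemize}
A relation with sequences as in (A) contains $\EQ$ or $\LEQ$. A relation with sequences as in (B) contains $\NEQ$ or $\GEQ$.
\end{lem}
\begin{proof}
By compactness of $\{0,1\}^Y$, there are $x_0,x_1,\ldots$ whose rows converge pointwise to a set $Q\subseteq Y$ and all differ from $Q$. Let $y_i$ be an element on which the row of $x_i$ differs from $Q$. Passing to a subsequence, we may assume that the row of $x_j$ agrees with $Q$ on $y_i$ for all $i<j$, and that either no $y_i$ or every $y_i$ lies in $Q$. This gives (A) or (B).

By Ramsey's theorem, we can make the truth value of $(x_i,y_j)\in H$ the same for all $i<j$. Then (A) yields $=$ or $\leq$, and (B) yields $\neq$ or $>$. Dropping $x_0$ turns $>$ into $\geq$.
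\end{proof}
Hence a language is regular if and only if it avoids all four patterns.

\paragraph*{Transition Systems}
An \emph{ordered automaton} has a quasi-ordered set of states $(S,\leq)$, an upward-closed set of final states, and bottom-up transitions $f(s_1,\ldots,s_n)\to s$. We require compatibility: given such a transition and states $s_i'\geq s_i$, there is a transition $f(s_1',\ldots,s_n')\to s'$ with $s'\geq s$. A tree is accepted if some run labels its root by a final state. On words, the transitions for the leaf symbol select the initial states, and we obtain the upward-compatible labeled transition systems of~\cite{Source}.

A quasi order is a well quasi order (WQO) if every infinite sequence has indices $i<j$ with $s_i\leq s_j$. An ordered automaton is a \emph{WSTS} if $\leq$ is a WQO, a \emph{DWSTS} if $\geq$ is a WQO, and a \emph{WBTS} if $\leq$ has no infinite antichain. We write $\up$ and $\down$ for the classes of word languages accepted by WSTS and DWSTS.

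\begin{lem}\label{lem:avoid}
WBTS languages avoid $\EQ$. WSTS languages avoid $\EQ$ and $\LEQ$. DWSTS languages avoid $\EQ$ and $\GEQ$.
\end{lem}
\begin{proof}
Let $t_ic_i$ be accepted for all $i$, and let $s_i$ be the state at the root of $t_i$ in an accepting run. If $s_i\leq s_j$, then $t_jc_i$ is accepted, by compatibility along the path from the hole to the root. We find $s_i\leq s_j$ with $i\neq j$ in a WBTS, with $i<j$ in a WSTS, and with $i>j$ in a DWSTS.
\end{proof}

\section{Regular Separability}\label{sec:sep}

Two patterns are \emph{in conflict} if one of them is $\EQ$, or if they are $\LEQ$ and $\GEQ$. Two languages are in conflict if a pattern of the first is in conflict with a pattern of the second.

\begin{thm}\label{thm:main}
Let $K$ and $L$ be languages of words or trees that are not in conflict. Then $K$ and $L$ are regularly separable if and only if $K\cap L=\emptyset$.
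\end{thm}

By Lemma~\ref{lem:avoid}, the theorem applies to two WSTS and to two DWSTS, also on trees.

\subsection{Proof Principle}
The \emph{overlap relation} of $K$ and $L$ is the following relation between contexts:
\[
O\ =\ \{(c,d)\mid \text{there is a tree $t$ with $tc\in K$ and $td\in L$}\}\ .
\]
Theorem~\ref{thm:main} rests on two statements about this relation. The first holds for arbitrary languages.

\begin{thm}\label{thm:principle}
If $K\cap L=\emptyset$ and $O$ has only $r\in\nat$ distinct rows, then a tree automaton with at most $2^r$ states separates $K$ from $L$.
\end{thm}

\begin{prop}\label{prop:rank}
If $K$ and $L$ avoid $\EQ$ and $O$ has infinite rank, then one of the languages contains $\LEQ$ and the other contains $\GEQ$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Separable languages are disjoint. Conversely, let $K\cap L=\emptyset$. If one language contains $\EQ$, the other avoids all patterns. It is then regular, and it or its complement is a separator. If both avoid $\EQ$, then $O$ has finite rank by Proposition~\ref{prop:rank}, and Theorem~\ref{thm:principle} applies.
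\end{proof}

\subsection{Proving the Proof Principle}
For trees $s$ and $t$, we write
\[
s\perp t\qquad\text{if}\qquad sc\in K\ \text{ and }\ td\in L\ \text{ for some }(c,d)\notin O\ .
\]
The complement of $\perp$ takes the role that the inductive invariant has in~\cite{Source}.

\begin{lem}\label{lem:perp}
Under the assumptions of Theorem~\ref{thm:principle}, the following hold.
\begin{enumerate}
\item If $s\in K$ and $t\in L$, then $s\perp t$.
\item If $s_i\not\perp t_i$ for $1\leq i\leq n$, then $f(s_1,\ldots,s_n)\not\perp f(t_1,\ldots,t_n)$. This includes $n=0$.
\item The relation $\perp$ has at most $2^r$ distinct rows.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Disjointness means $(\square,\square)\notin O$.

(2) Let $f(s_1,\ldots,s_n)c\in K$ and $f(t_1,\ldots,t_n)d\in L$. We have to show $(c,d)\in O$. By induction on $i$, we find trees $e_1,\ldots,e_i$ with
\[
f(e_1,\ldots,e_i,s_{i+1},\ldots,s_n)\,c\in K\qquad\text{and}\qquad f(e_1,\ldots,e_i,t_{i+1},\ldots,t_n)\,d\in L\ .
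\]
For the step, replace argument $i+1$ by a hole in both trees. This yields contexts $c'$ and $d'$ with $s_{i+1}c'\in K$ and $t_{i+1}d'\in L$. As $s_{i+1}\not\perp t_{i+1}$, we have $(c',d')\in O$. Any tree witnessing this can serve as $e_{i+1}$. For $i=n$, the tree $f(e_1,\ldots,e_n)$ witnesses $(c,d)\in O$.

(3) The row of $s$ is determined by the set of rows that the contexts $c$ with $sc\in K$ have in $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:principle}]
The states of the separator are the rows $\rho(s)=\{t\mid s\perp t\}$. The final states are the rows $\rho(s)$ with $s\in K$. For every symbol $f$ and all trees $s_1,\ldots,s_n$, there is a transition
\[
f(\rho(s_1),\ldots,\rho(s_n))\ \to\ \rho(f(s_1,\ldots,s_n))\ .
\]
Every tree $s$ has a run ending in $\rho(s)$, so all of $K$ is accepted.

We claim that a tree with a run ending in a state $\rho$ is not an element of $\rho$. Consider a run on $f(t_1,\ldots,t_n)$ whose last transition is the one displayed. By induction, $t_i\notin\rho(s_i)$ for all $i$. Lemma~\ref{lem:perp}(2) gives $f(t_1,\ldots,t_n)\notin\rho(f(s_1,\ldots,s_n))$, as claimed. By Lemma~\ref{lem:perp}(1), every final state includes $L$. Hence no tree in $L$ is accepted.
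\end{proof}

\subsection{Bounding the Rank}
\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Call a sequence of triples $(t_i,c_i,d_i)$ \emph{uniform} if $t_ic_i\in K$ and $t_id_i\in L$ for all $i$, and there are truth values $\alpha_<,\alpha_>,\beta_<,\beta_>$ as follows. The statement $t_ic_j\in K$ has value $\alpha_<$ whenever $i<j$ and value $\alpha_>$ whenever $i>j$. The statement $t_id_j\in L$ has the values $\beta_<$ and $\beta_>$ in the same way. It suffices to find a uniform sequence with
\begin{equation}\label{eq:goal}
\neg(\alpha_<\wedge\beta_<)\qquad\text{and}\qquad\neg(\alpha_>\wedge\beta_>)\ .
\end{equation}
Indeed, as both languages avoid $\EQ$, we have $\alpha_<\vee\alpha_>$ and $\beta_<\vee\beta_>$. So the true values are exactly $\alpha_<$ and $\beta_>$, or exactly $\alpha_>$ and $\beta_<$. In the first case, $K$ contains $\LEQ$ and $L$ contains $\GEQ$. In the second case, the roles are exchanged.

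We apply Lemma~\ref{lem:patterns} to $O$ and obtain contexts $c_i$ and $d_i$.

In Case (A), let $t_i$ witness $(c_i,d_i)\in O$. By Ramsey's theorem, we may assume that the sequence $(t_i,c_i,d_i)$ is uniform. If $\alpha_<\wedge\beta_<$ held, then $t_0$ would witness $(c_2,d_1)\in O$. If $\alpha_>\wedge\beta_>$ held, then $t_3$ would. Since $(c_2,d_1)\notin O$, we get~\eqref{eq:goal}.

In Case (B), choose for $i<j$ a tree $t_{ij}$ with $t_{ij}c_j\in K$ and $t_{ij}d_i\in L$. Color each triple $i<j<k$ by the truth values of the four statements
\[
t_{ij}c_k\in K\ ,\qquad t_{ij}d_k\in L\ ,\qquad t_{jk}c_i\in K\ ,\qquad t_{jk}d_i\in L\ .
\]
By Ramsey's theorem, we may assume that these values are constant. Call them $\alpha_<$, $\beta_<$, $\alpha_>$, $\beta_>$, in this order. They satisfy~\eqref{eq:goal}, because $(c_k,d_k)\notin O$ and $(c_i,d_i)\notin O$. The sequence $(t_{2m,2m+1},\,c_{2m+1},\,d_{2m})$, $m\in\nat$, is uniform with these values.
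\end{proof}

\section{A Characterization of the WSTS Languages}\label{sec:char}

On words, Lemma~\ref{lem:avoid} has a converse for WSTS and DWSTS. Condition~(3) below is the conclusion of the pumping lemma in~\cite{GRB07}.

\begin{thm}\label{thm:char}
For $L\subseteq\Sigma^*$, the following are equivalent.
\begin{enumerate}
\item $L\in\up$.
\item $L$ avoids $\EQ$ and $\LEQ$.
\item Whenever $u_iv_i\in L$ for all $i\in\nat$, there are $i<j$ with $u_jv_i\in L$.
\end{enumerate}
Moreover, $L\in\down$ if and only if $L$ avoids $\EQ$ and $\GEQ$.
\end{thm}
\begin{proof}
Lemma~\ref{lem:avoid} shows that (1) implies (2). A violation of (3) is an instance of Case~(A) in Lemma~\ref{lem:patterns}, so (2) implies (3).

Assume (3). We define a system whose states are the truncated quotients
\[
B(u,r)\ =\ \{v\mid uv\in L,\ |v|<r\}\qquad\text{for }u\in\Sigma^*,\ r\in\nat\ ,
\]
ordered by inclusion. The initial states are the sets $B(\varepsilon,r)$, and a state is final if it contains $\varepsilon$. The letter $a$ leads from $B$ to $\{v\mid av\in B\}$. For $B=B(u,r)$, this is the state $B(ua,\max(r-1,0))$. The transitions are monotone and the final states are upward closed. From a state $B$, exactly the words in $B$ are accepted. So the language of the system is $L$.

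It remains to show that inclusion is a WQO. Consider a sequence of states $B_i=B(u_i,r_i)$. If some value $r_i$ occurs infinitely often, two of the sets coincide. Otherwise, we pass to a subsequence in which the $r_i$ increase strictly and the quotients $\{v\mid u_iv\in L\}$ converge pointwise to a set $Q$. Suppose every $B_i$ has an element $v_i\notin Q$. Then $u_iv_i\in L$, and for each $i$ we have $u_jv_i\notin L$ for all large $j$. A further subsequence violates (3). Hence $B_i\subseteq Q$ for some $i$. As $B_i$ is finite, $B_i\subseteq B_j$ holds for all large $j$.

For the last claim, we use that $\down$ consists exactly of the reversals of the languages in $\up$~\cite{Source}. Reversal transposes the matrix, and thus fixes $\EQ$ and exchanges $\LEQ$ with $\GEQ$.
\end{proof}

\subsection{Consequences}

\paragraph*{Noetherian Systems}
A topological space is \emph{Noetherian} if every ascending chain of open sets stabilizes. A \emph{Noetherian transition system}~\cite{GL07} on words has such a space of states and an open set of final states. Moreover, for each letter $a$, the $a$-predecessors of an open set form an open set. Every WSTS is an example, with the upward-closed sets as open sets.

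\begin{cor}
Noetherian transition systems accept exactly the WSTS languages. In particular, any two disjoint languages of such systems are regularly separable.
\end{cor}
\begin{proof}
Let $u_iv_i$ be accepted for all $i$. The set $U_i$ of states from which $v_i$ is accepted is open. So $U_j\subseteq\bigcup_{i<j}U_i$ for some $j$. The word $u_j$ reaches a state in $U_j$, and hence a state in some $U_i$ with $i<j$. This is Condition~(3) of Theorem~\ref{thm:char}.
\end{proof}

\paragraph*{Weighted Automata}
Consider a weighted word or tree automaton with $n$ states over a commutative semiring $R$. Its \emph{support} is the set of inputs of non-zero value. Splitting the runs at the hole shows that the value of $tc$ is a scalar product $x(t)\cdot y(c)$ of vectors in $R^n$. Their entries lie in the subsemiring generated by the finitely many weights, which is a homomorphic image of a polynomial semiring $\nat[X]$ with $X$ finite.

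\begin{cor}\label{cor:weighted}
Supports over commutative semirings avoid $\EQ$, $\LEQ$, and $\GEQ$. Hence a support is regularly separable from every disjoint language that avoids $\EQ$, in particular from every disjoint support and every disjoint WBTS language.
\end{cor}
\begin{proof}
Suppose the support contains $\EQ$ or $\LEQ$. Then there are $t_i$ and $c_i$ with $x(t_i)\cdot y(c_i)\neq 0$, and with $x(t_j)\cdot y(c_i)=0$ for $i<j$. Choose preimages $Y_i\in\nat[X]^n$ of the vectors $y(c_i)$. By Hilbert's basis theorem, $\mathbb{Z}[X]^n$ is a Noetherian module. So some $Y_j$ is a $\mathbb{Z}[X]$-linear combination of the earlier vectors. We move the negative terms to the left and map the equation to $R$:
\[
y(c_j)+\sum_{i<j}g_i\,y(c_i)\ =\ \sum_{i<j}h_i\,y(c_i)\qquad\text{with }g_i,h_i\in R\ .
\]
Multiplying by $x(t_j)$ yields $x(t_j)\cdot y(c_j)=0$, a contradiction. Exchanging $x$ and $y$ excludes $\GEQ$. The remaining claims follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:avoid}.
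\end{proof}

By Theorem~\ref{thm:char}, supports of weighted word automata thus belong to $\up\cap\down$.

\section{Optimality}\label{sec:opt}

We show that no conflict can be dropped from Theorem~\ref{thm:main}. This already holds for words, to which we restrict ourselves from now on.

Following~\cite{BFS86}, a \emph{rectangular reduction} from $K\subseteq\Sigma^*$ to $L\subseteq\Gamma^*$ is a pair of arbitrary maps $f,g:\Sigma^*\to\Gamma^*$ such that $uv\in K$ if and only if $f(u)g(v)\in L$. A class of languages is \emph{rectangle closed} if it is closed under these reductions. In a reduction, every pattern of $K$ is a pattern of $L$. So every class defined by avoiding patterns is rectangle closed. This includes the regular languages and, by Theorem~\ref{thm:char}, the classes $\up$ and $\down$.

\begin{thm}\label{thm:opt}
Let $\cK$ and $\cL$ be rectangle-closed classes. All disjoint $K\in\cK$ and $L\in\cL$ are regularly separable if and only if, up to exchanging $\cK$ and $\cL$, one of the following holds.
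\begin{enumerate}
\item All languages in $\cK$ are regular.
\item $\cK\cup\cL\subseteq\up$.
\item $\cK\cup\cL\subseteq\down$.
\item $\cK\subseteq\up\cap\down$, and all languages in $\cL$ avoid $\EQ$.
\end{enumerate}
\end{thm}

Cases (2) and (3) are the theorems of~\cite{Source}. Case (4) is not subsumed by them. For example, $\{w\mid |w|_a\geq|w|_b\}$ is accepted by a WBTS over $(\mathbb{Z},\leq)$ and so avoids $\EQ$. It contains $\LEQ$ and $\GEQ$, and hence lies in neither $\up$ nor $\down$.

For the proof, call $K$ \emph{modeled on} the pattern $\bowtie$ if there are maps $f,g:\Sigma^*\to\nat$ such that $uv\in K$ if and only if $f(u)\bowtie g(v)$. Such a language reduces to every language that contains $\bowtie$.

\begin{lem}\label{lem:examples}
For any two patterns in conflict, there are languages modeled on them that are disjoint but not regularly separable.
\end{lem}
\begin{proof}
Over $\{a,b\}$, let $h(w)=|w|_a-|w|_b$, and let $D$ consist of the words all of whose prefixes $w'$ satisfy $h(w')\geq0$. Put $f(u)=1+h(u)$ for $u\in D$ and $f(u)=0$ otherwise. Let $g(v)$ be the maximum of $1-h(v')$ over the prefixes $v'$ of $v$. Then $uv\in D$ if and only if $f(u)\geq g(v)$. So $D$ is modeled on $\GEQ$, and its reversal $D^{\mathrm{rev}}$ on $\LEQ$. The complement $\overline{D}$ is modeled on $\LEQ$, using $f$ and $g-1$. Next, let
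\[
E=\{w\mid |w|_b=|w|_a+1\}\qquad\text{and}\qquad E'=\{w\mid |w|_b=2|w|_a+2\}\ .
\]
Via a bijection between $\mathbb{Z}$ and $\nat$, both are modeled on $\EQ$, and $\overline{E}$ is modeled on $\NEQ$. The language $E$ is disjoint from $E'$ and from $D$.

For every regular language, there is $N\geq 1$ such that its syntactic congruence identifies $a^N$ with $a^{2N}$ and $b^N$ with $b^{2N}$. The words $a^{N-1}b^N\in E$ and $a^{N-1}b^{2N}\in E'$ show that $E$ and $E'$ are not separable. The words $a^Nb^{N+1}\in E$ and $a^{2N}b^{N+1}\in D$ show the same for $E$ and $D$. Reversing the latter pair gives $(E,D^{\mathrm{rev}})$. Enlarging one of its components gives $(E,\overline{E})$ and $(\overline{D},D)$. These five pairs cover all conflicts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Each of the four conditions rules out conflicts, so Theorem~\ref{thm:main} gives separability. Conversely, assume separability. Let $\Pi_\cK$ and $\Pi_\cL$ be the sets of patterns that occur in the two classes. By Lemma~\ref{lem:examples} and closure, no pattern in $\Pi_\cK$ is in conflict with a pattern in $\Pi_\cL$.

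If one of the sets is empty, we have (1). Otherwise, $\EQ$ lies in neither. If also $\LEQ$ lies in neither, Theorem~\ref{thm:char} gives (2), and if $\GEQ$ lies in neither, it gives (3). In the remaining case, say $\LEQ\in\Pi_\cL$. Then $\GEQ\notin\Pi_\cK$, hence $\GEQ\in\Pi_\cL$, and hence $\LEQ\notin\Pi_\cK$. By Theorem~\ref{thm:char}, we have (4).
\end{proof}

\begin{cor}
In a rectangle-closed class, disjointness implies regular separability if and only if the class is included in $\up$ or in $\down$.
\end{cor}

The examples also settle the question about well-behaved systems. By Theorem~\ref{thm:char}, or by using a counter, $D\in\up$ and $\overline{D}\in\down$. So $D$ and $\overline{D}$ are disjoint WBTS languages without a regular separator. What does hold for WBTS is Case~(4).

\section{Subregular Separability}\label{sec:sub}

Two languages are \emph{$\cC$-separable} if they have a separator in the class $\cC$. We write $\FOtwo$ for first-order logic on words with the order, the letter predicates, and two variables.

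\begin{thm}\label{thm:concat}
Let $\cC$ be a Boolean algebra of regular languages over $\Sigma$ that contains the finite languages and is closed under left quotients, right quotients, and concatenation. If $\cC$-separability is decidable for regular languages, then it is decidable for VASS coverability languages.
\end{thm}

The star-free, that is, first-order definable languages satisfy all assumptions~\cite{Hen88,PZ16}.

\begin{thm}\label{thm:two}
$\FOtwo$-separability is decidable for VASS coverability languages.
\end{thm}

In both cases, separability is semi-decidable. We enumerate the candidate separators and test each one by two coverability queries. In Theorem~\ref{thm:concat}, the candidates can be enumerated because a regular language belongs to $\cC$ exactly when it is $\cC$-separable from its complement. So our task is to semi-decide inseparability.

\paragraph*{Configurations}
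A VASS has finitely many control states and finitely many transitions, each with a label in $\Sigma\cup\{\varepsilon\}$ and an update in $\mathbb{Z}^d$. Counters must stay non-negative. We accept by reaching a final control state, as a target vector can be subtracted in a last transition.

We allow configurations in which counters have the value $\omega$, which updates do not change. We write $s\leq s'$ if the control states agree and no counter is larger in $s$. This is a WQO, and every run from $s$ can be replayed from every $s'\geq s$. By $s[k]$ we denote $s$ with $\omega$ replaced by $k$. Each run from $s$ can be replayed from $s[k]$ for large $k$. Let $L(s)$ be the language accepted from $s$.

We fix two VASS. A \emph{pair} $p=(s_1,s_2)$ consists of a configuration of each, and $p'$ always stands for $(s_1',s_2')$. Pairs are ordered componentwise. A pair is \emph{final} if both control states are. Its norm $\|p\|$ is its largest finite counter value, or $0$ if there is none.

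\subsection{Classes Closed under Concatenation}
Let $\cC=\{R_0,R_1,\ldots\}$. The syntactic classes of a language in $\cC$ are Boolean combinations of its quotients, and so belong to $\cC$. Let $\equiv_0$ be the syntactic congruence of $\{\varepsilon\}$. Let $\equiv_{n+1}$ be the intersection of $\equiv_n$ with the syntactic congruences of $R_n$ and of all concatenations of two $\equiv_n$-classes. These congruences have finite index, and their classes lie in $\cC$. Therefore, two languages are $\cC$-inseparable if and only if for every $n$ they contain $\equiv_n$-equivalent words. By construction, we can split equivalences: if $xx'\equiv_{n+1}y$, then $y=zz'$ with $x\equiv_nz$ and $x'\equiv_nz'$.

\begin{lem}\label{lem:cut}
Let $x_1\equiv_{n+2}x_2$, and let $m_i$ be a prefix of $x_i$. There are factorizations $x_i=y_iz_i$ with $y_1\equiv_ny_2$ and $z_1\equiv_nz_2$, such that $y_i$ is a prefix of $m_i$ for both $i$, and $y_i=m_i$ for at least one $i$.
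\end{lem}
\begin{proof}
Write $x_1=m_1z$, and split $x_2=yz'$ with $m_1\equiv_{n+1}y$ and $z\equiv_{n+1}z'$. If $y$ is a prefix of $m_2$, we are done. Otherwise $y=m_2r$, and we split $m_1=y_1r'$ with $y_1\equiv_nm_2$ and $r'\equiv_nr$. Take $y_2=m_2$, $z_1=r'z$, and $z_2=rz'$.
\end{proof}

Call a pair $p$ \emph{hard} if $L(s_1)$ and $L(s_2)$ are $\cC$-inseparable. Hardness is upward closed. Let $L_k(s,s')$ be the set of labels of those runs from $s$ to $s'$ in which all finite counter values are at most $k$. This language is effectively regular. We write
\[
p\Rightarrow p'\qquad\text{if}\qquad L_k(s_1,s_1')\text{ and }L_k(s_2,s_2')\text{ are $\cC$-inseparable for some }k\ .
\]
The relation $\Rightarrow$ is recursively enumerable by the assumption on $\cC$. It is transitive because the $\equiv_n$ are congruences, and it preserves the set of counters with value $\omega$. For $p<p'$, let $\acc(p,p')$ be $p$ with $\omega$ in every counter that is larger in $p'$. The \emph{certified} pairs form the least set closed under the following rules.
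\begin{enumerate}
\item Every final pair is certified.
\item If $p\Rightarrow p'$ and $p'$ is certified, then so is $p$.
\item If $p\Rightarrow p'$, $p<p'$, and $\acc(p,p')$ is certified, then so is $p$.
\end{enumerate}
This set is recursively enumerable. Hence the next proposition, applied to the initial pair, proves Theorem~\ref{thm:concat}.

\begin{prop}\label{prop:cert}
A pair is hard if and only if it is certified.
\end{prop}

We first show that a hard pair can always make progress.

\begin{lem}\label{lem:progress}
For every hard pair $p$, there is a hard pair $p'$ with $p\Rightarrow p'$ such that $p'$ is final or $\|p'\|>\|p\|$.
\end{lem}
\begin{proof}
Let $k=\|p\|$. For each $n$, take words $x_1\equiv_{n+2}x_2$ with $x_i\in L(s_i)$, and fix accepting runs. In each run, mark the first configuration that has a finite value above $k$, or the last configuration if there is none. Let $m_i$ be the word read up to the mark, and apply Lemma~\ref{lem:cut}. We cut run $i$ at the last configuration that is reached by reading $y_i$ and does not come after the mark. If $y_i=m_i$, this is the mark itself. Let $p_n$ be the pair of configurations at the two cuts.

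We claim that $p_n$ is final if $\|p_n\|\leq k$. One of the runs is cut at its mark, say the first. This mark has no finite value above $k$, so it ends the run, and $z_1=\varepsilon$. Then $z_2=\varepsilon$, since $\{\varepsilon\}$ is a class of $\equiv_n$. Hence $y_2=m_2$. So the second run is also cut at its mark, which ends the run for the same reason. This proves the claim.

Up to the cuts, the finite values exceed $k$ by at most the largest update. Hence one pair $p'$ equals $p_n$ for infinitely many $n$. The prefixes $y_i$ show $p\Rightarrow p'$, and the suffixes $z_i$ show that $p'$ is hard.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cert}]
Rules (1) and (2) only produce hard pairs, by the empty word and by concatenation. For Rule (3), fix $n$. Take words $x_1\equiv_nx_2$ accepted from $\acc(p,p')$, and words $y_1\equiv_ny_2$ leading from $p$ to $p'$. Repeating $y_i$ decreases no counter and makes the accelerated counters arbitrarily large. So $y_i^mx_i\in L(s_i)$ for all large $m$, and $y_1^mx_1\equiv_ny_2^mx_2$.

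For the converse, we use induction on the number of finite counters in the hard pair $p$. We iterate Lemma~\ref{lem:progress}, starting from $p$. If we reach a final pair, then $p$ is certified by (1) and (2). Otherwise, we obtain hard pairs $p=p_0\Rightarrow p_1\Rightarrow\cdots$ of strictly increasing norm. By the WQO property, there are $i<j$ with $p_i<p_j$, and by transitivity $p_i\Rightarrow p_j$. The pair $\acc(p_i,p_j)$ dominates $p_i$ and is therefore hard. It has fewer finite counters, so it is certified. Then $p_i$ is certified by (3), and $p$ by (2).
\end{proof}

\subsection{Two-Variable Logic}
We now let $x\equiv_ny$ mean that $x$ and $y$ satisfy the same $\FOtwo$ sentences of quantifier depth at most $n$. Let $\alp(x)$ be the set of letters in $x$. We use the following standard facts~\cite{TW98,DGK08}.
\begin{itemize}
\item[(a)] The relation $\equiv_n$ is a congruence with finitely many classes, all definable. For $n\geq1$, equivalent words have the same letters.
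\item[(b)] Let $xax'\equiv_{n+1}yay'$, where $a\notin\alp(xy)$ or $a\notin\alp(x'y')$. Then $x\equiv_ny$ and $x'\equiv_ny'$.
\item[(c)] For every $n$ there is $m\geq1$ with $u^mzv^m\equiv_nu^mv^m$ whenever $\alp(z)\subseteq\alp(u)=\alp(v)$.
\end{itemize}

A language $X$ \emph{approaches} $s'$ from $s$ if for every $k$ some word in $X$ leads from $s$ to a configuration $\geq s'[k]$. It approaches $p'$ from $p$ if it does so in each of the two components. For regular $X$, this is decidable with a Karp--Miller tree~\cite{KM69}.

For $B\subseteq\Sigma$, we write $p\leadsto_Bp'$ if for every $n$ there are words $x_1\equiv_nx_2$ such that $\alp(x_i)=B$ and $x_i$ leads from $s_i$ to a configuration $\geq s_i'[n]$. The two VASS languages are $\FOtwo$-inseparable if and only if the initial pair is related by some $\leadsto_B$ to a final pair with all counters zero. So Theorem~\ref{thm:two} follows once we show that these relations are recursively enumerable.

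\begin{prop}
We have $p\leadsto_Bp'$ if and only if this can be derived by the following rules.
\begin{enumerate}
\item If $x\in\Sigma\cup\{\varepsilon\}$ and $\{x\}$ approaches $p'$ from $p$, then $p\leadsto_{\alp(x)}p'$.
\item If $p\leadsto_Bp'$ and $p'\leadsto_{B'}p''$, then $p\leadsto_{B\cup B'}p''$.
\item If $p\leadsto_Bp'$, the same holds after setting some set of counters to $\omega$ in both pairs.
\item If $p\leadsto_Bp$, $p'\leadsto_Bp'$, and $B^*$ approaches $p'$ from $p$, then $p\leadsto_Bp'$.
\end{enumerate}
\end{prop}
\begin{proof}
Rules (1) to (3) are sound by replaying runs. For (4), fix $n$ and take $m$ from (c). Let $u_1\equiv_nu_2$ and $v_1\equiv_nv_2$ witness the two loops. Since $\omega$ is never lost, $u_i^m$ leads from $s_i$ to a configuration $\geq s_i$. Likewise, $v_i^m$ leads from $s_i'$ to a configuration $\geq s_i'$, and hence from $s_i'[k]$ to a configuration $\geq s_i'[n]$ if $k$ is large. Choose $z_i\in B^*$ leading from $s_i$ to a configuration $\geq s_i'[k]$. By (a) and (c), the words $u_i^mz_iv_i^m$ are $\equiv_n$-equivalent, as required.

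For completeness, we use induction on $|B|$. Rule (1) covers $B=\emptyset$. Let $B\neq\emptyset$ and $p\leadsto_Bp'$, and fix witnesses and runs for every $n$. A \emph{block} is a word $xa$ with $a\in B$ and $\alp(x)=B\setminus\{a\}$. We factorize each witness from the left into blocks, followed by a remainder that misses a letter of $B$. By (a) and (b), the following holds for $n\geq j+2$. The two witnesses both have a $j$-th block or neither has. If they do, the two blocks end in the same letter, the parts of the blocks before this letter are $\equiv_{n-j}$-equivalent, and so are the suffixes after the blocks.

By diagonalization, we pass to a subsequence of the $n$ with these properties. The number of blocks tends to infinity, or it is constant and so is the alphabet of the remainder. For each $j$, the last letter of the $j$-th block is eventually constant. The pairs just before and just after this letter converge, with counters ranging over the compact space $\nat\cup\{\omega\}$.

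If pairs converge to $q$, then for each $k$ they eventually lie between $q[k]$ and $q$. Hence consecutive pairs in the sequence formed by $p$ and the limits are related by Rule~(1) or by $\leadsto_{B'}$ with $B'\subsetneq B$. By induction, these relations are derivable. If the number of blocks is constant, the last limit is related to $p'$ in the same way, and Rule~(2) derives $p\leadsto_Bp'$.

Otherwise, the limits at the block ends give a derivable chain $p\leadsto_Bq_1\leadsto_Bq_2\leadsto_B\cdots$. Choose $i<j$ with $q_i\leq q_j$, and put $q=q_i$. Rule (1) gives $q_j\leadsto_\emptyset q$, so we can derive $p\leadsto_Bq$ and $q\leadsto_Bq$.

We repeat the argument from the right, with mirrored blocks. Their number also tends to infinity, since both factorizations achieve the maximal number of disjoint factors with alphabet $B$. We obtain a derivable chain $\cdots\leadsto_Br_2\leadsto_Br_1\leadsto_Bp'$. The sequence $r_1,r_2,\ldots$ has an infinite non-decreasing subsequence. Let $r$ be its supremum. Rules (1) and (2) give $r\leadsto_Bp'$. Two late members of the subsequence agree with $r$ on the finite counters of $r$, so Rules (2) and (3) give $r\leadsto_Br$.

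Finally, $B^*$ approaches $r$ from $q$. Given $k$, choose $l$ with $r_l[k]\geq r[k]$ in the subsequence. For large $n$, the first $i$ blocks end before the last $l$ mirrored blocks begin. The parts of the runs between these points start below $q$ and end above $r_l[k]$. Rule~(4) now yields $q\leadsto_Br$, and Rule~(2) yields $p\leadsto_Bp'$.
\end{proof}

\subsection{Discussion}
Regular separability is decidable for every class of WSTS in which disjointness is. This does not carry over to subregular separators, as a reduction in the style of~\cite{TZ19} shows.

\begin{prop}
For coverability languages of VASS with resets, separability by first-order logic and by $\FOtwo$ is undecidable.
\end{prop}
\begin{proof}
Boundedness of reset nets is undecidable~\cite{DFS98}. Given a net, we simulate it with $\varepsilon$-transitions, stop at an arbitrary moment, and then read $aa$ for each token we remove. If the net is bounded, we accept a finite subset of $(aa)^*$, which is $\FOtwo$-definable and disjoint from $a(aa)^*$. Otherwise we accept $(aa)^*$, which no first-order sentence separates from $a(aa)^*$.
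\end{proof}

\section{Conclusion and Future Work}

We have shown that disjoint languages of words or trees are regularly separable whenever their patterns are not in conflict, and that the WSTS languages are themselves defined by two forbidden patterns. For rectangle-closed classes of word languages, this determines exactly when disjointness guarantees a regular separator. For VASS coverability languages, we can moreover decide whether there is a first-order or a two-variable separator.

Some questions remain. For an individual pair of languages, our condition is sufficient but not necessary: languages in conflict may be separated by their last letter. Classes that are not rectangle closed, like the one in~\cite{OZ26}, may enjoy separability for other reasons. We do not know whether every word language avoiding $\EQ$ is accepted by a WBTS. If so, Theorem~\ref{thm:opt} could be phrased in terms of transition systems alone. Our decision procedures come without complexity bounds, and they do not cover locally testable or locally threshold-testable separators, nor reachability languages.

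\end{document}
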